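# The Structure of the Closure of $A(K)$ in $L^q(\mu)$ for an Arbitrary Compact Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A^q(K,\mu)$, $1\le q<\infty$, be the closure in $L^q(\mu)$ of the functions continuous on a compact plane set $K$ and analytic in its interior, and let $U$ be its set of analytic bounded point evaluations. We prove a structure theorem for this space with no hypothesis on $K$ or $\mu$. Apart from an $L^q$ summand, its bounded elements are exactly the bounded analytic functions on $U$ that do not jump across a certain countably rectifiable subset of $\partial K$. We deduce that Thomson's theorem holds unchanged for every measure on $K$ if and only if $A(K)$ is pointwise boundedly dense in $H^\infty(K^\circ)$. We also find the necessary and sufficient condition for the closure of the rational functions.

**Keywords.** Mean approximation, bounded point evaluations, analytic capacity, pointwise bounded density.

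**AMS subject classification.** 30E10, 30C85, 30H05, 46E15.

## Introduction

Fix $1\le q<\infty$, a compact plane set $K$ and a finite positive measure $\mu$ on $K$. Write $A(K)$ for the algebra of continuous functions on $K$ that are analytic on $K^\circ$, and $R(K)$ for the uniform closure of the rational functions with poles off $K$. Their closures in $L^q(\mu)$ are $A^q(K,\mu)$ and $R^q(K,\mu)$. This paper answers two questions.

> *What replaces Thomson's theorem for $A^q(K,\mu)$ when $K$ is arbitrary? For which $K$ does Thomson's theorem hold unchanged?*

Thomson [17] treated the closure of the polynomials, which is the case of a disk. That space is the direct sum of an $L^q$ space and of irreducible spaces, one for each component of the set $U$ of analytic bounded point evaluations. The bounded functions in the sum of the irreducible spaces form a copy of $H^\infty(U)$.

Qiu [15] extended this to $A^q(K,\mu)$ when the components of $K^\circ$ are multi-nicely connected, and in particular finitely connected, and have mutually singular harmonic measures. An example of Conway and Elias [4] shows that some hypothesis is needed.

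For $R^q(K,\mu)$, Brennan [3] proved Thomson's theorem when the diameters of the components of $\mathbb C\setminus K$ are bounded below. Conway and Yang [7] weakened this to the condition that $\limsup_{r\to0}\gamma(B(x,r)\setminus K)/r>0$ for all $x\in\partial K$ outside a set of zero analytic capacity $\gamma$. For general $K$, Conway and Yang [5] and Yang [21] identified the bounded functions in a pure $R^q(K,\mu)$ with a weak-star closure $H^\infty(\mathcal R)$ attached to a Borel set $\mathcal R$. When $K$ is a string of beads, this algebra is described in [6] by the equality of nontangential limits. These results do not cover $A^q(K,\mu)$, which is in general a larger space.

Our main result, Theorem 1, removes all hypotheses on $K$. It shows that the only obstruction to Thomson's theorem is a countably rectifiable set $\Sigma\subset\partial K$, which we call the *seam*. The algebra $H^\infty(U)$ must be replaced by its subalgebra of functions that have an approximate limit at almost every point of $\Sigma$. The irreducible summands come from gluing components of $U$ along $\Sigma$. Theorem 2 characterizes, for both $A^q$ and $R^q$, the sets $K$ on which Thomson's theorem holds for every measure. Theorem 3 describes the bounded pointwise limits of $A(K)$ for every $K$.

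Two lemmas make the explicit description possible. Lemma 3 shows that a compact set of zero continuous analytic capacity is countably rectifiable up to a set of zero analytic capacity. Lemma 7 attaches to a bounded analytic function a capacitary measure whose linear density vanishes wherever the function has an approximate limit. It is a pointwise counterpart of Tolsa's theorem for continuous functions [19].

Several other ingredients are borrowed.

- The seam corresponds to the removable boundary of [5, 6]. Lemma 2 is a version of the Plemelj formula of [7, 21], and Lemma 5 uses the weak-type inequality as those papers do.
- The interior half of Lemma 4 is the argument of Aleman, Richter and Sundberg [1].
- Lemma 6 is a dual form of Vitushkin's scheme. It replaces the approximation schemes used in [15, 7, 21].
- In Theorem 2, the equivalence of (b) and (c) is due to Gamelin and Garnett [12]. For Jordan curves, a criterion related to (d) appears in [2]. The norm bound in Theorem 3 is due to Davie [10].

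Theorem 1 also gives an analogue for $A(K)$ of Sarason's description [16] of the weak-star closure of the polynomials; see Remark 4.

## 1. Preliminaries

Area is denoted by $m$ and length by $\mathcal H^1$. Disks $B=B(x,r)$ are open, and $tB=B(x,tr)$. Measures are finite and compactly supported. The letter $C$ stands for absolute constants.

Lipschitz graphs may be rotated. A Borel set is *countably rectifiable* if countably many Lipschitz graphs cover it, and *purely unrectifiable* if it meets each Lipschitz graph in zero length. On a countably rectifiable set, "almost every" refers to length.

A function $u$ has *approximate limit* $L$ at $x$ if each set $\{|u-L|>\varepsilon\}$ has area density zero at $x$. For bounded $u$ this means $\int_{B(x,r)}|u-L|\,dm=o(r^2)$. A measure $\nu$ has *zero linear density* at $x$ if $|\nu|(B(x,r))=o(r)$. The points where this fails form a set of $\sigma$-finite length [14, Chapter 6].

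*Evaluations.* The set $U=\nabla A^q(K,\mu)$ consists of the points of $K^\circ$ near which the functionals $f\mapsto f(\lambda)$, $f\in A(K)$, are uniformly bounded in the $L^q(\mu)$ norm. Let $1/p+1/q=1$. These functionals are represented by kernels $k_\lambda\in L^p(\mu)$, and for $f\in A^q(K,\mu)$ we put
$$e(f)(\lambda)=\hat f(\lambda)=\int fk_\lambda\,d\mu .$$
The function $\hat f$ is analytic on $U$ and equals $f$ there $\mu$-a.e. The space $A^q(K,\mu)\cap L^\infty(\mu)$ is a weak-star closed algebra that multiplies $A^q(K,\mu)$ into itself, and $e$ respects these products. Taking powers shows that $\|\hat f\|_\infty\le\|f\|_\infty$. **Functions on $U$ are extended by zero to the plane.**

The space is *pure* if it contains no nonzero $L^q(\mu|\Delta)$, and *irreducible* if it contains no nontrivial characteristic function. The same terms apply to $R^q(K,\mu)$.

*Cauchy transforms.* Put $\mathcal C\nu(z)=\int(w-z)^{-1}d\nu(w)$, and let $\mathcal C_\varepsilon\nu(z)$ be the integral over $|w-z|>\varepsilon$. For $\phi\in C_c^\infty$,
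$$\int\mathcal C\nu\,\bar\partial\phi\,dm=\pi\int\phi\,d\nu,\qquad \int_{B(x,r)}|\mathcal C\nu|\,dm\le2\pi r\|\nu\|. \tag{1.1}$$
For $F\in L^\infty(m)$ and $\phi\in C_c^\infty(B)$, where $B$ has radius $r$, Vitushkin's localization is
$$T_\phi F=\phi F+\pi^{-1}\mathcal C(F\,\bar\partial\phi\,m).$$
The second term is continuous and vanishes at $\infty$. Moreover $\bar\partial T_\phi F=\phi\,\bar\partial F$, and
$$\|T_\phi F\|_\infty\le Cr\|\nabla\phi\|_\infty\|F\|_{L^\infty(B)},\qquad (T_\phi F)'(\infty)=-\frac1\pi\int F\,\bar\partial\phi\,dm. \tag{1.2}$$

*Capacities.* For compact $E$, the analytic capacity $\gamma(E)$ is the supremum of $|u'(\infty)|$ over the functions analytic off $E$ with $|u|\le1$ and $u(\infty)=0$. Requiring $u$ to be continuous on the plane gives $\alpha(E)$. For other sets one takes the supremum over compact subsets.

Then $\alpha\le\gamma$, with equality on open sets, and $m(E)\le C\alpha(E)^2$. Also $\gamma$ is dominated by one-dimensional Hausdorff content, and $\alpha$ vanishes on Lipschitz graphs [11, Chapter VIII]. A Borel set with $\gamma=0$ is called *$\gamma$-null*.

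Let $\mathcal P(E)$ be the set of positive measures $\eta$ on the compact set $E$ with $|\mathcal C\eta|\le1$ a.e. It is convex and weak-star compact. We use the following known results.

**Theorem A.**

(a) *For compact $E$, $\gamma(E)\le C\sup\{\|\eta\|:\eta\in\mathcal P(E)\}$. The same holds for $\alpha(E)$ with the supremum restricted to those $\eta$ for which $\mathcal C\eta$ agrees a.e. with a continuous function.*

(b) *For Borel sets, $\gamma(\bigcup E_j)\le C\sum\gamma(E_j)$ and $\alpha(\bigcup E_j)\le C\sum\alpha(E_j)$.*

(c) *Each $\eta\in\mathcal P(E)$ vanishes on $\gamma$-null sets. If $\eta$ is carried by a Borel set $Z$, then $\|\eta\|\le C\gamma(Z)$. If $\eta\ne0$ has zero linear density $\eta$-a.e., then $\alpha(E)>0$.*

(d) *For every measure $\nu$, $\gamma\{\sup_\varepsilon|\mathcal C_\varepsilon\nu|>t\}\le C\|\nu\|/t$, and $\lim_{\varepsilon\to0}\mathcal C_\varepsilon\nu$ exists off a $\gamma$-null set.*

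(e) *A Borel set of $\sigma$-finite length is the union of a countably rectifiable set and a $\gamma$-null set. A compact set of positive length in a Lipschitz graph has $\gamma>0$.*

Parts (a) and (b) are Tolsa's theorems [18, 19]. Part (c) follows from the curvature characterizations of $\gamma$ and $\alpha$ in those papers, since $\eta$ has linear growth and curvature at most $C\|\eta\|$, and curvature decreases under restriction. For (d) see [20, Proposition 4.16 and Theorem 8.1] or [21, Section 2]. Part (e) consists of the theorems of David [9] and Calderón; see [20].

By (c) and the density theorem [14, Theorem 6.9], for $\eta\in\mathcal P(E)$ and a countably rectifiable set $S$,
$$\eta\text{ has zero linear density a.e. on }S\ \Longrightarrow\ \eta(S)=0. \tag{1.3}$$

**Theorem B** ([1, Lemma B], rescaled). *There is $\varepsilon_0>0$ with the following property. If $E$ is a Borel set with $\gamma(E)<\varepsilon_0r$ and $f$ is analytic near $\overline{B(x,r)}$, then*
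$$|f(y)|\le Cr^{-2}\int_{B(x,r)\setminus E}|f|\,dm\qquad(|y-x|<r/2).$$

*Upper and lower means.* Let $G=\mathcal C\nu$, and let $\nu^*(x)$ be the supremum of the means of $|G|$ over the disks centered at $x$. If $\nu_r=\nu|\overline{B(x,2r)}$, then
$$|\mathcal C(\nu-\nu_r)(z)-\mathcal C_{2r}\nu(x)|\le2r\int_{|w-x|>2r}\frac{d|\nu|(w)}{|w-x|^2}\qquad(z\in B(x,r)). \tag{1.4}$$
Together with (1.1), this gives
$$\nu^*(x)\le\sup_\varepsilon|\mathcal C_\varepsilon\nu(x)|+C\sup_r|\nu|(B(x,r))/r.$$
By the Vitali covering lemma, the last term exceeds $t$ on a set of Hausdorff content at most $C\|\nu\|/t$. Hence
$$\gamma\{\nu^*>t\}\le C\|\nu\|/t. \tag{1.5}$$
We also use the Borel function
$$\underline G(x)=\liminf_{s\to0}\ \inf_{|y-x|\le2s}\ \frac1{\pi s^2}\int_{B(y,s)}|G|\,dm .$$
It equals $|G|$ a.e. Because the disks need not be centered at $x$, it detects a zero limit of $G$ from one side of a curve.

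## 2. The Main Result

For an open set $V$ and a countably rectifiable set $\Sigma$, put
$$H^\infty(V,\Sigma)=\{F\in H^\infty(V):F\text{ has an approximate limit at almost every point of }\Sigma\},$$
where $F=0$ off $V$. We also need the Borel set
$$S(K)=\{x\in\partial K:\ \alpha(B(x,r)\setminus K^\circ)=o(r)\text{ as }r\to0\}.$$

**Theorem 1.** *Let $K$ be any compact set, $\mu$ any finite positive measure on $K$, and $1\le q<\infty$. Put $U=\nabla A^q(K,\mu)$. There are a countably rectifiable set $\Sigma\subset S(K)\cap\partial U$, at each point of which $U$ has density one, and a finite or countable Borel partition $\{\Delta_n\}_{n\ge0}$ of $\operatorname{supp}\mu$ such that*
$$A^q(K,\mu)=L^q(\mu|\Delta_0)\oplus\bigoplus_{n\ge1}A^q(K,\mu|\Delta_n).$$
*With $U_n=\nabla A^q(K,\mu|\Delta_n)$ for $n\ge1$, the following hold.*

1) *$A^q(K,\mu|\Delta_n)$ is irreducible, $\Delta_n\subset\overline{U_n}$, and $A^q(K,\mu|\Delta_n)=A^q(\overline{U_n},\mu|\Delta_n)$.*

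2) *The sets $U_n$ partition $U$. They are the minimal nonempty unions of components of $U$ that have density $0$ or $1$ at almost every point of $\Sigma$. The connectivity of a component of $U$ is at most that of the component of $K^\circ$ containing it.*

3) *The map $e$ is an isometric isomorphism and a weak-star homeomorphism from the bounded functions in $A^q(K,\mu)$ that vanish on $\Delta_0$ onto $H^\infty(U,\Sigma)$. It carries $A^q(K,\mu|\Delta_n)\cap L^\infty(\mu|\Delta_n)$ onto $H^\infty(U_n,\Sigma)$.*

4) *For every $f\in A^q(K,\mu)$, the function $\hat f$ has an approximate limit at almost every point of $\Sigma$. Off $\Delta_0$, one recovers $f$ from $\hat f$ by*
$$fg\mu=-\pi^{-1}\,\bar\partial\big(\hat f\;\mathcal C(g\mu)\big),\qquad g\in L^p(\mu),\ \ g\mu\perp A(K).$$

5) *Among the countably rectifiable subsets of $\partial U$ at whose points $U$ has density one, 3) determines $\Sigma$ up to zero length. In particular, the range in 3) is all of $H^\infty(U)$ if and only if $\mathcal H^1(\Sigma)=0$.*

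We say that *Thomson's theorem holds for $A^q$ on $K$* if, whenever $A^q(K,\mu)$ is pure, $e$ is an isometric isomorphism of $A^q(K,\mu)\cap L^\infty(\mu)$ onto $H^\infty(\nabla A^q(K,\mu))$. Here $H^\infty(\emptyset)=\{0\}$. The definition for $R^q$ is the same.

**Theorem 2.** *For a compact set $K$ and $1\le q<\infty$, the following are equivalent.*

(a) *Thomson's theorem holds for $A^q$ on $K$.*

(b) *Each function in $H^\infty(K^\circ)$ is the pointwise limit of a bounded sequence in $A(K)$.*

(c) *There is a constant $c$ with $\gamma(B\setminus K^\circ)\le c\,\alpha(2B\setminus K^\circ)$ for all disks $B$.*

(d) *$S(K)$ is purely unrectifiable.*

*Thomson's theorem holds for $R^q$ on $K$ if and only if these conditions hold and $R(K)=A(K)$. Equivalently, there is a constant $c$ with*
$$\gamma(B\setminus K^\circ)\le c\,\gamma(2B\setminus K)\quad\text{for all disks }B. \tag{2.1}$$

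**Theorem 3.** *Let $K$ be compact. A function $F\in H^\infty(K^\circ)$ is the pointwise limit of a bounded sequence in $A(K)$ if and only if $F\in H^\infty(K^\circ,S(K)\cap\Gamma)$ for every Lipschitz graph $\Gamma$. The sequence can then be chosen with norms at most $\|F\|_\infty$.*

**Remark 1.** If $x$ is on the boundary of a component of $\mathbb C\setminus K$, then for small $r$ the open set $B(x,r)\setminus K$ contains an arc of diameter $r/2$, so $x\notin S(K)$. Thus $S(K)$ lies in the inner boundary of $K$. Condition (d) therefore holds whenever the inner boundary is purely unrectifiable, whatever the connectivity of $K^\circ$.

**Remark 2.** When $\mathcal H^1(\Sigma)=0$, the $U_n$ are the components of $U$. The theorem of [15] also asserts absolute continuity with respect to harmonic measure on $\partial U_n$, and recovers $f$ by nontangential limits. These assertions follow from 3) whenever $\mathcal H^1(\Sigma)=0$ and $U_n$ is finitely connected [15, Propositions 3.3 and 3.4].

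They fail in general, even under (d), and 4) takes their place. Let $K$ be the closed unit disk minus the disks $B(2^{-j},8^{-j})$, $j\ge1$. The finite measure $(2\pi iz)^{-1}dz|_{\partial K}-\delta_0$ annihilates $A(K)$. Its variation gives a pure space and has an atom on $\partial K$.

**Remark 3.** Seams occur, and they depend on $\mu$. Let $E\subset[-1,1]$ be a Cantor set of positive length containing $\pm1$. Form the string of beads $K$ by removing from the closed unit disk the disks whose diameters are the gaps of $E$.

If $\mu$ is arclength on the boundary circles, then $\chi_K$ is the Cauchy transform of an annihilating measure with bounded density. By Lemma 5 below, $\Sigma=E$ up to zero length. The space is then irreducible although $U=K^\circ$ has two components; compare [6].

If $\mu$ is area on $K$ and $q<2$, all the transforms $\mathcal C(g\mu)$ in 4) are continuous and vanish on $\partial K$. The seam is then empty.

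**Remark 4.** Let $\{g_k\}$ be dense in the annihilator of $A(K)$ in $L^1(\mu)$. Choose $c_k>0$ so that $\mu'=(1+\sum c_k|g_k|)\mu$ is finite. The weak-star closure of $A(K)$ in $L^\infty(\mu)$ equals $A^1(K,\mu')\cap L^\infty(\mu')$, because both consist of the bounded functions annihilated by every $g_k\mu$. By Theorem 1 applied to $\mu'$, this closure has the form $L^\infty(\mu|\Delta_0)\oplus H^\infty(U,\Sigma)$.

## 3. The proof of the main result

**Lemma 1.** *Let $G=\mathcal C\nu$, and suppose that $|G-\mathcal C\sigma|\ge\tau>0$ a.e. on an open set $O$. Then $\gamma(O\cap\{\underline G\le\tau/2\})\le C\|\sigma\|/\tau$.*

**Proof.** If $|y-x|\le2s$, then $B(y,s)\subset B(x,3s)$. Hence $\underline G\ge\tau-9\sigma^*$ on $O$. Apply (1.5). ∎

**Lemma 2.** *Let $G=\mathcal C\nu$. There are a countably rectifiable set $X_\nu$ and a $\gamma$-null set $Y_\nu$ such that the following hold whenever $x\notin Y_\nu$ and $\underline G(x)>0$.*

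(i) *For some $t>0$, $\gamma(B(x,r)\cap\{\underline G\le t\})=o(r)$. In particular, $\{|G|>t\}$ has density one at $x$.*

(ii) *If $x\notin X_\nu$, the means of $G$ over $B(x,r)$ tend to a nonzero limit.*

**Proof.** By Theorem A(d),(e), there is a countable union $X_\nu$ of Lipschitz graphs such that, off $X_\nu$ and a $\gamma$-null set, $\nu$ has zero linear density and $\mathcal C_\varepsilon\nu$ converges. At such a point put $c=0$ and $\sigma=\nu$.

Cover $X_\nu$ by countably many boundaries of bounded Lipschitz domains $\Omega$. For one of these let $\lambda=(2\pi i)^{-1}dz|_{\partial\Omega}$, so that $\mathcal C\lambda=\chi_\Omega$. Write $\nu=h\lambda+\nu_s$ with $\nu_s$ singular to $\lambda$. At almost every $x\in\partial\Omega$:

- $\partial\Omega$ has a tangent, and $x$ is a Lebesgue point of $h$;
- $\nu_s$ has zero linear density;
- $\mathcal C_\varepsilon\nu$ and $\mathcal C_\varepsilon\lambda$ converge.

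At such a point put $c=h(x)$ and $\sigma=\nu-c\lambda$. Let $Y_\nu$ be a $\gamma$-null set containing all the exceptional points.

In both cases $\sigma$ has zero linear density at $x$, and $a=\lim\mathcal C_\varepsilon\sigma(x)$ exists. Let $\sigma_r=\sigma|\overline{B(x,2r)}$. Then $\|\sigma_r\|=o(r)$, and (1.4) gives
$$G=a+c\chi_\Omega+\mathcal C\sigma_r+o(1)\quad\text{a.e. on }B(x,r),$$
with a uniform error term. By (1.1), the mean of $|G-a-c\chi_\Omega|$ over $B(x,r)$ tends to $0$. Using disks on either side of the tangent when $c\ne0$, we obtain
$$\underline G(x)\le b:=\min(|a|,|a+c|).$$
Thus $b>0$, which gives (ii). Lemma 1 with $\tau=b/2$ gives (i). ∎

The next proof rests on a classical averaging idea, familiar from the nonremovability of the product of a Cantor set and an interval [8].

**Lemma 3.** *A compact set $E$ with $\alpha(E)=0$ is the union of a countably rectifiable set and a $\gamma$-null set.*

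**Proof.** Take a maximal family of pairwise disjoint compact subsets of $E$, each of positive length and contained in a Lipschitz graph. We first show that it is countable.

Otherwise, for some $c>0$, uncountably many members have $\gamma\ge c$. Keep only those. Suppose an open set $O$ contains uncountably many members. The Hausdorff metric is separable, so two of them are condensation points of the family. Small neighborhoods of these two have disjoint closures in $O$, and each contains uncountably many members.

By induction we obtain open sets $O_s$, indexed by finite binary words. Each contains a member $E_s$, and $\overline{O_{s0}}$, $\overline{O_{s1}}$ are disjoint subsets of $O_s$. Choose $f_s$ analytic off $E_s$ with $|f_s|\le1$, $f_s(\infty)=0$ and $f_s'(\infty)=c$.

Along a subsequence of $n$, the sums
$$2^{-n}\sum\{f_{s'}:|s'|=n,\ s'\text{ begins with }s\}$$
converge weak-star in $L^\infty(m)$ for every $s$. Their limit $u_s$ is analytic off $\overline{O_s}$, and $|u_s|\le2^{-|s|}$. The function $u=u_\emptyset$ is analytic off $E$, has $u'(\infty)=c$, and equals $\sum_{|s|=k}u_s$ for every $k$.

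Near any point, at most one term of this sum fails to be analytic. So the essential oscillation of $u$ at every point is at most $2^{1-k}$, for all $k$. Thus $u$ agrees a.e. with a continuous function, and $\alpha(E)\ge c$. This contradiction shows that the family is countable.

Now let $E'\subset E$ be compact and disjoint from the members of the family. By maximality, $E'$ is purely unrectifiable. If $\gamma(E')>0$, take a nonzero $\eta\in\mathcal P(E')$. The set where $\eta$ fails to have zero linear density lies in $E'$ and has $\sigma$-finite length, so it is $\gamma$-null by Theorem A(e). Theorem A(c) then gives $\alpha(E')>0$, which is impossible. ∎

From now on, $M=A^q(K,\mu)$, $U=\nabla A^q(K,\mu)$ and $N=\{g\in L^p(\mu):g\mu\perp A(K)\}$. For $g\in N$ we write $G=\mathcal C(g\mu)$. This function vanishes off $K$. Difference quotients at interior points stay in $A(K)$, so
$$fG=\mathcal C(fg\mu)\quad\text{a.e. on }K^\circ\qquad(f\in A(K)). \tag{3.1}$$

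**Lemma 4.** *Let $g\in N$. Every $x\in K^\circ\setminus Y_{g\mu}$ with $\underline G(x)>0$ belongs to $U$. The set $\{\underline G>0\}\setminus K^\circ$ is the union of a countably rectifiable set and a $\gamma$-null set.*

**Proof.** For the first assertion, take $t$ from Lemma 2(i). For small $r$, Theorem B applies with $E=B(x,r)\cap\{\underline G\le t\}$. With (3.1) and (1.1) it gives, for $f\in A(K)$ and $|y-x|<r/2$,
$$|f(y)|\le\frac C{tr^2}\int_{B(x,r)}|\mathcal C(fg\mu)|\,dm\le\frac C{tr}\|g\|_p\|f\|_q .$$
Hence $x\in U$.

For the second assertion, let a subscript $r$ denote the mean over the disk of radius $r$ about a point. For $a\ne0$ with rational coordinates and $k\ge1$, consider the compact set
$$E_{a,k}=\{x\in\partial K:|G_r(x)-a|\le|a|/2\text{ for all }r\le1/k\}.$$
By Lemma 2(ii), these sets, together with $X_{g\mu}$ and $Y_{g\mu}$, cover $\{\underline G>0\}\setminus K^\circ$. By Lemma 3 it suffices to prove that $\alpha(E_{a,k})=0$.

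Let $\eta\in\mathcal P(E_{a,k})$, and suppose that $\mathcal C\eta$ agrees a.e. with a continuous function $u$. Then $u\in A(K)$, and Fubini's theorem gives
$$\int G_r\,d\eta=-\int u_r\,g\,d\mu\longrightarrow-\int ug\,d\mu=0 .$$
For $r\le 1/k$, the left side has modulus at least $|a|\|\eta\|/2$. So $\eta=0$, and Theorem A(a) finishes the proof. ∎

*The seam.* Choose $\{g_k\}\subset N$ dense in $N$ for the $L^1(\mu)$ norm, and put $G_k=\mathcal C(g_k\mu)$. By Lemma 4, the set
$$\bigcup_k\big(\{\underline{G_k}>0\}\setminus Y_{g_k\mu}\big)\setminus U$$
lies in $\partial K$ and becomes countably rectifiable when a suitable $\gamma$-null set is deleted. Let $\Sigma$ be what remains. Let $\Delta_0$ be the subset of $\operatorname{supp}\mu$ where all the $g_k$ vanish. Every $g\in N$ vanishes $\mu$-a.e. on $\Delta_0$.

**Lemma 5.**

(i) *For $g\in N$, the set $\{\underline G>0\}\setminus(U\cup\Sigma)$ is $\gamma$-null. In particular, $G=0$ a.e. off $U$.*

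(ii) *$U$ has density one at each point of $\Sigma$, and $\Sigma\subset S(K)\cap\partial U$.*

(iii) *For $f\in M$ and $g\in N$, $\hat fG=\mathcal C(fg\mu)$ a.e. in the plane.*

(iv) *For $f\in M$, $\hat f$ has an approximate limit at almost every point of $\Sigma$.*

**Proof.** (i) This holds for each $g_k$ by construction. In general $\underline G\le\underline{G_k}+9((g-g_k)\mu)^*$. By (1.5),
$$\gamma\big(\{\underline G>t\}\setminus(U\cup\Sigma)\big)\le C\|g-g_k\|_1/t$$
for all $k$ and $t$, and (i) follows.

(ii) Let $x\in\Sigma$. Lemma 2(i) holds at $x$ for some $G_k$, so $U$ has density one at $x$ by (i). By Lemma 4 and Theorem A(b), $\alpha(\{\underline{G_k}>0\}\setminus K^\circ)=0$. Therefore
$$\alpha(B(x,r)\setminus K^\circ)\le C\gamma(B(x,r)\cap\{\underline{G_k}=0\})=o(r).$$

(iii) For $f\in A(K)$, use (3.1) on $U$, and apply (i) to $g$ and $fg$ off $U$. The general case follows by passing to the limit, using (1.1).

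(iv) Choose $f_n\in A(K)$ with $\|f-f_n\|_q\le4^{-n}$. By (1.5) and semiadditivity, all $x$ outside a $\gamma$-null set satisfy, for each $k$,
$$((f-f_n)g_k\mu)^*(x)\le2^{-n}\quad\text{for all large }n.$$
By Theorem A(e), this includes almost every $x\in\Sigma$. For such an $x$, choose $k$ and $t>0$ so that $W=U\cap\{|G_k|>t\}$ has density one at $x$. By (iii) and the continuity of $f_n$,
$$\limsup_{r\to0}\frac1{\pi r^2}\int_{W\cap B(x,r)}|\hat f-f_n(x)|\,dm\le\frac{2^{-n}}t$$
for large $n$. Hence $f_n(x)$ converges, and its limit is the approximate limit of $\hat f$ at $x$. ∎

The next two lemmas will give the surjectivity of $e$.

**Lemma 6.** *Let $G=\mathcal C\nu$ and $Z=\{\underline G=0\}$. Suppose that $\|F\|_\infty\le1$ and*
$$\Big|\int F\,\bar\partial\phi\,dm\Big|\le r\|\nabla\phi\|_\infty\,\gamma(Z\cap B) \tag{3.2}$$
*for every disk $B$ of radius $r$ and every $\phi\in C_c^\infty(B)$. Then $FG=\mathcal C(f\nu)$ a.e. for some $f$ with $|f|\le C$.*

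**Proof.** We may assume $\nu\ne0$. We first show that, for $\phi\in C_c^\infty(B(x,\delta))$,
$$\Big|\int FG\,\bar\partial\phi\,dm\Big|\le C\delta\|\nabla\phi\|_\infty\int\min\Big(1,\frac{\delta^3}{|w-x|^3}\Big)\,d|\nu|(w). \tag{3.3}$$
By scaling, take $x=0$, $\delta=1$ and $\|\nabla\phi\|_\infty=1$. Let $\varepsilon$ be the integral on the right.

Put $\nu_0=\nu|B(0,4)$, so that $\|\nu_0\|\le64\varepsilon$. Let $P$ be the Taylor polynomial of degree one of $\mathcal C(\nu-\nu_0)$ at $0$. The identity
$$\frac1{w-z}-\frac1w-\frac z{w^2}=\frac{z^2}{w^2(w-z)}$$
gives $|\mathcal C(\nu-\nu_0)-P|\le8\varepsilon$ on $B(0,2)$. Hence $\int_{B(0,1)}|G-P|\,dm\le C\varepsilon$, and (3.3) reduces to
$$\Big|\int FP\,\bar\partial\phi\,dm\Big|\le C\varepsilon. \tag{3.4}$$

Call a disk $D\subset B(0,2)$ of radius $r\le1$ *good* if $\tau=\inf_D|P|$ satisfies $\tau\ge144\varepsilon/r$ and $\sup_D|P|\le3\tau$. On a good disk,
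$$|G-\mathcal C(\nu_0|2D)-P|\le8\varepsilon+64\varepsilon/r\le\tau/2 .$$
Lemma 1 gives $\gamma(Z\cap D)\le C|\nu_0|(2D)/\tau$. For $\chi\in C_c^\infty(D)$ we have $\|\nabla(P\chi)\|_\infty\le C\tau\|\nabla\chi\|_\infty$. Applying (3.2) to $P\chi$, we obtain
$$\Big|\int FP\,\bar\partial\chi\,dm\Big|\le Cr\|\nabla\chi\|_\infty\,|\nu_0|(2D). \tag{3.5}$$

Suppose first that $P$ is constant or has no zero in $B(0,2)$. Then $\sup|P|\le3\inf|P|$ on $B(0,1)$. Either that disk is good and (3.5) applies, or $|P|\le432\varepsilon$ on it. Both alternatives give (3.4).

Otherwise $P=b(z-\zeta)$ with $b\ne0$ and $|\zeta|<2$. Put $\rho=80(\varepsilon/|b|)^{1/2}$. If $\rho\ge1$, then $|P|\le C\varepsilon$ on $B(0,1)$ and (3.4) is clear. Assume $\rho<1$.

Take a Whitney partition of unity $\{\chi_i\}$ on $\mathbb C\setminus\{\zeta\}$. Here $\chi_i$ is supported in $D_i=B(y_i,r_i)$, where $r_i=|y_i-\zeta|/10$, we have $|\nabla\chi_i|\le C/r_i$, and the disks $2D_i$ have bounded overlap. The function $\chi_0=1-\sum_{r_i\ge\rho/20}\chi_i$ is supported in $B(\zeta,\rho)$, and $|\nabla\chi_0|\le C/\rho$. So
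$$\Big|\int FP\,\bar\partial(\phi\chi_0)\,dm\Big|\le C|b|\rho^2\le C\varepsilon .$$

If $r_i\ge\rho/20$ and $D_i$ meets $B(0,1)$, then $r_i\le1/3$ and $D_i\subset B(0,2)$. On $D_i$ we have $9|b|r_i\le|P|\le11|b|r_i$, and $9|b|r_i^2\ge144\varepsilon$. Thus $D_i$ is good. Summing (3.5) with $\chi=\phi\chi_i$ over these disks gives at most $C\|\nu_0\|\le C\varepsilon$. This proves (3.4), and hence (3.3).

Now let $\psi\in C_c^\infty$. Take a partition of unity $\{\phi_j\}$ subordinate to the disks $B(z_j,\delta)$, $z_j\in\delta\mathbb Z^2$, with $|\nabla\phi_j|\le C/\delta$. Put $\kappa_j(w)=\min(1,\delta^3|w-z_j|^{-3})$. Applying (3.3) to each $\psi\phi_j$ gives
$$\Big|\int FG\,\bar\partial\psi\,dm\Big|\le C\int\sum_j\big(|\psi(z_j)|+\delta\|\nabla\psi\|_\infty\big)\kappa_j\,d|\nu| .$$
We have $\sum_j\kappa_j\le C$, and $\sum_{|z_j-w|>s}\kappa_j(w)\le C\delta/s$ for $s>\delta$. Letting $\delta\to0$ therefore yields
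$$\Big|\int FG\,\bar\partial\psi\,dm\Big|\le C\int|\psi|\,d|\nu| .$$
So $\bar\partial(FG)=-\pi f\nu$ with $|f|\le C$. The function $FG-\mathcal C(f\nu)$ is entire by Weyl's lemma and vanishes at $\infty$, so it is zero. ∎

**Lemma 7.** *Let $u\in L^\infty(m)$ be analytic off a compact set $E$, with $\|u\|_\infty\le1$ and $u(\infty)=0$. There is $\eta\in\mathcal P(E)$ such that $|u'(\infty)|\le C\|\eta\|$ and $\eta$ has zero linear density at every point where $u$ has an approximate limit.*

**Proof.** For a disk $D$ of radius $r$, put
$$h(D)=\frac1r\min_{|c|\le1}\int_{4D}|u-c|\,dm .$$
Let $\mathcal D_n$ be the finite family of the disks $B(z,2^{-k})$ that meet $E$, where $z\in2^{-k}\mathbb Z^2$ and $0\le k\le n$. The measures $\eta\in\mathcal P(E)$ with $\eta(D)\le h(D)$ for all $D\in\mathcal D_n$ form a nonempty convex set. It is weak-star compact because the disks are open. Let $\eta_n$ be a member of largest mass. We claim that
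$$|u'(\infty)|\le C\|\eta_n\|. \tag{3.6}$$

Call $D\in\mathcal D_n$ *saturated* if $\eta_n(D)=h(D)$. Let $E'$ be the compact set obtained by removing the saturated disks from $E$. If $\eta'\in\mathcal P(E')$, then $(1-t)\eta_n+t\eta'$ satisfies all the constraints for small $t>0$. So $\|\eta'\|\le\|\eta_n\|$, and Theorem A(a) gives
$$\gamma(E')\le C\|\eta_n\| .$$

Choose disjoint saturated disks $D_1,D_2,\dots$, with radii $r_1\ge r_2\ge\cdots$, whose triples cover all the saturated disks. Then $\sum h(D_i)\le\|\eta_n\|$. Take $\theta_i\in C_c^\infty(4D_i)$ with $0\le\theta_i\le1$, $\theta_i=1$ on $3D_i$ and $|\nabla\theta_i|\le C/r_i$. Following Harvey and Polking [13], put
$$\phi_i=\theta_i\prod_{j<i}(1-\theta_j),\qquad\theta=\prod_j(1-\theta_j)=1-\sum_i\phi_i .$$
A point lies in at most $C$ of the disks $4D_j$ of any one radius. Summing a geometric series gives $|\nabla\phi_i|\le C/r_i$.

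Let $c_i$ attain the minimum in $h(D_i)$, and set $v=\theta u+\sum c_i\phi_i$. Then $|v|\le1$, $v=u$ near $\infty$, and
$$\bar\partial v=\theta\,\bar\partial u+w,\qquad w=\sum_i(c_i-u)\,\bar\partial\phi_i .$$
The distribution $\theta\,\bar\partial u$ is supported in $E'$. The function $w$ is bounded and compactly supported, and $\|w\|_{L^1(m)}\le C\sum h(D_i)\le C\|\eta_n\|$.

Thus $v_1=v+\pi^{-1}\mathcal C(wm)$ is analytic off $E'$ and vanishes at $\infty$. It is bounded by $2$ off the compact set $E''=\{|\mathcal C(wm)|\ge\pi\}$. By (1.5), $\gamma(E'')\le C\|\eta_n\|$. Therefore
$$|u'(\infty)|\le|v_1'(\infty)|+\|w\|_{L^1(m)}\le2\gamma(E'\cup E'')+C\|\eta_n\|\le C\|\eta_n\| ,$$
which is (3.6).

Let $\eta\in\mathcal P(E)$ be a weak-star limit of a subsequence of $\{\eta_n\}$. It satisfies (3.6), and $\eta(D)\le h(D)$ for all the lattice disks. For small $r$, the disk $B(x,r)$ lies in a lattice disk of radius between $4r$ and $8r$. If $u$ has approximate limit $L$ at $x$, it follows that
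$$\eta(B(x,r))\le\frac1{4r}\int_{B(x,40r)}|u-L|\,dm=o(r).\qquad∎$$

**Proposition 3.1.** *For each $F\in H^\infty(U,\Sigma)$ there is $f\in M$, vanishing on $\Delta_0$, with $\hat f=F$ and $\|f\|_\infty\le C\|F\|_\infty$.*

**Proof.** Assume $\|F\|_\infty\le1$. Fix $g\in N$, a disk $B$ of radius $r$, and $\phi\in C_c^\infty(B)$. The function $T_\phi F$ is analytic off the compact set $E=\operatorname{supp}\phi\setminus U$. It has an approximate limit wherever $F$ has one.

By Lemma 7 and (1.2), there is $\eta\in\mathcal P(E)$ with zero linear density a.e. on $\Sigma$ and
$$\Big|\int F\,\bar\partial\phi\,dm\Big|\le Cr\|\nabla\phi\|_\infty\|\eta\| .$$
By (1.3), $\eta(\Sigma)=0$. By Lemma 5(i) and Theorem A(c), $\eta$ is carried by $B\cap\{\underline G=0\}$, and so $\|\eta\|\le C\gamma(B\cap\{\underline G=0\})$.

Lemma 6 therefore applies to $F/C$ and $\nu=g\mu$. It gives a unique function $\Lambda g\in L^1(\mu)$ with
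$$FG=\mathcal C((\Lambda g)\mu),\qquad|\Lambda g|\le C|g|\quad\mu\text{-a.e.}$$
By uniqueness, $\Lambda$ is linear. So for $g,g'\in N$, off one $\mu$-null set,
$$|\Lambda g-\lambda\Lambda g'|\le C|g-\lambda g'|$$
for a countable dense set of complex numbers $\lambda$, and hence for all of them. Taking $\lambda=g/g'$ pointwise shows that $\Lambda g=g\,\Lambda g'/g'$ where $g'\ne0$.

We may thus define $f=\Lambda g_k/g_k$ on $\{g_k\ne0\}$ and $f=0$ on $\Delta_0$. Then $|f|\le C$, and $FG=\mathcal C(fg\mu)$ for every $g\in N$. This function vanishes near $\infty$, so $\int fg\,d\mu=0$. Hence $f\in M$. By Lemma 5(iii), $(\hat f-F)G=0$ a.e. for every $g\in N$.

Let $V$ be a component of $U$, and take $a\in V$ with $\mu(\{a\})=0$. Then $g=(z-a)k_a$ belongs to $N$, and $G=1+(z-a)\,\mathcal C(k_a\mu)$ a.e. If $G$ vanished a.e. on $V$, then $k_a\mu$ would equal $\delta_a$ on $V$, which is impossible. So $\hat f=F$ on a subset of $V$ of positive area, and hence on $V$. ∎

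**Lemma 8.** *Let $V$ be a bounded open set and $\mathcal M\subset L^\infty(\mu)$ an algebra containing the polynomials. Let $e:\mathcal M\to H^\infty(V)$ be an isometric homomorphism that fixes the polynomials. Suppose its range contains $h|V$ for every $h$ continuous on $\mathbb C$ and analytic on $V$. Then every such $h$ belongs to $\mathcal M$.*

**Proof.** Fix $x\in\mathbb C$ and $\varepsilon>0$. Let $\phi$ be a standard cutoff that equals $1$ near $x$ and is supported in a small disk. By (1.2), $u=T_\phi(h-h(x))$ has norm at most $\varepsilon$, and $h-u$ is analytic near $x$. Hence
$$h-h(x)=u-u(x)+(z-x)h_1,$$
where $u$ and $h_1$ are continuous on $\mathbb C$ and analytic on $V$. It follows that $f=e^{-1}(h|V)$ satisfies
$$|f-h(x)|\le2\varepsilon+|z-x|\sup_V|h_1|\quad\mu\text{-a.e.}$$
So $|f-h|\le3\varepsilon$ $\mu$-a.e. near $x$. Since $x$ and $\varepsilon$ are arbitrary, $f=h$. ∎

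**The proof of Theorem 1.** Every $g\in N$ vanishes on $\Delta_0$, so $L^q(\mu|\Delta_0)\subset M$. The stated properties of $\Sigma$, and part 4), are in Lemma 5.

*The isomorphism.* Let $\mathcal M$ be the algebra of bounded functions in $M$ that vanish on $\Delta_0$. By Lemma 5(iv) and Proposition 3.1, $e$ maps $\mathcal M$ onto $H^\infty(U,\Sigma)$. If $f\in\mathcal M$ and $\hat f=0$, then Lemma 5(iii) gives $fg_k=0$ for all $k$, so $f=0$.

Thus $e$ is injective, and $\|f\|_\infty\le C\|\hat f\|_\infty$ on $\mathcal M$. Applying this to the powers of $f$ shows that $e$ is an isometry. The formula $\hat f(\lambda)=\int fk_\lambda\,d\mu$ shows that $e$ is weak-star sequentially continuous. By the Krein–Smulian theorem, it is a weak-star homeomorphism onto its range.

*The decomposition.* The idempotents of $H^\infty(U,\Sigma)$ are the functions $\chi_V$, where $V$ is a union of components of $U$ with density $0$ or $1$ at almost every point of $\Sigma$. The idempotents of $\mathcal M$ are closed under countable products, by dominated convergence. So these sets $V$ form a $\sigma$-algebra on $U$. Since $U$ has countably many components, the atoms $V_n$ of this $\sigma$-algebra partition $U$.

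Define $\chi_{\Delta_n}=e^{-1}(\chi_{V_n})$. Since $e$ is injective, the sets $\Delta_n$, $n\ge0$, partition $\operatorname{supp}\mu$ modulo null sets, and each space $\chi_{\Delta_n}M=A^q(K,\mu|\Delta_n)$, $n\ge1$, is irreducible. This gives the direct sum.

By Lemma 5(iii), $\mathcal C(\chi_{\Delta_n}g_k\mu)$ vanishes off $\overline{V_n}$ for every $k$. Hence $\mu(\Delta_n\setminus\overline{V_n})=0$. We move all the null sets involved into $\Delta_0$.

For $f\in A(K)$ we have $f=e(\chi_{\Delta_n}f)$ on $V_n$, so $V_n\subset U_n\subset U$. Choose $f_j\in A(K)$ tending to $1-\chi_{\Delta_n}$ in $L^q(\mu)$. Then $f_j\to0$ in $L^q(\mu|\Delta_n)$, while $f_j\to1$ on $U\setminus V_n$. Hence $U_n=V_n$. This proves 3) and the first two assertions of 2).

The algebra $H^\infty(U_n,\Sigma)$ contains $h\chi_{U_n}$ for every continuous $h$ that is analytic on $U_n$. Lemma 8, applied to $\mu|\Delta_n$, gives $A(\overline{U_n})\subset A^q(K,\mu|\Delta_n)$. Functions in $A(K)$ restrict to functions in $A(\overline{U_n})$, so 1) follows.

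*Connectivity.* Let $V$ be a component of $U$, and let $\Omega$ be the component of $K^\circ$ containing it. Suppose that a component $X$ of $\mathbb C_\infty\setminus V$ lies in $\Omega$. Then $X$ lies in a relatively open and closed subset $Y$ of $\mathbb C_\infty\setminus V$ with $Y\subset\Omega$.

Choose an open set $O\supset Y$ with compact closure in the open set $V\cup Y$. Then $\partial O\subset V$, and the maximum principle gives $O\subset U$. This is impossible, since $X$ meets $\partial V$. So each component of $\mathbb C_\infty\setminus V$ contains a component of $\mathbb C_\infty\setminus\Omega$, which completes 2).

*Uniqueness.* Let $\Sigma_1$ and $\Sigma_2$ be two sets of the kind described in 5), and suppose $\mathcal H^1(\Sigma_2\setminus\Sigma_1)>0$. Take a compact set $E\subset\Sigma_2\setminus\Sigma_1$ of positive length in a Lipschitz graph, and a nonzero $\eta\in\mathcal P(E)$. Put $u=\mathcal C\eta$. Then $u\chi_U\in H^\infty(U,\Sigma_1)$.

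If $u\chi_U$ has an approximate limit $L$ at $x\in E$, then so does $u$. The identity $\pi\int\phi\,d\eta=\int(u-L)\,\bar\partial\phi\,dm$ then shows that $\eta$ has zero linear density at $x$. By (1.3), this cannot hold a.e. on $E$. So $u\chi_U\notin H^\infty(U,\Sigma_2)$, and 5) follows. ∎

For the remaining theorems, given a measure $\nu$ on $K$, put $\mu_\nu=|\nu|+m|K^\circ$. If $\nu\perp A(K)$, then $\nabla A^q(K,\mu_\nu)=K^\circ$, and we denote the seam by $\Sigma_\nu$. This space is pure, because $\nu$ and the measures $(z-a)\chi_{B(a,r)}m$, $B(a,r)\subset K^\circ$, annihilate $A(K)$ and have bounded densities with respect to $\mu_\nu$. Likewise, if $\nu\perp R(K)$, then $R^q(K,\mu_\nu)$ is pure and $\nabla R^q(K,\mu_\nu)=K^\circ$.

**Lemma 9.** *Suppose $\|F\|_\infty\le1$ and $F\in H^\infty(K^\circ,\Sigma_\nu)$ for every $\nu\perp A(K)$. Then $F$ is the pointwise limit on $K^\circ$ of a sequence in the unit ball of $A(K)$.*

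**Proof.** It suffices to show that $F$ lies in the weak-star closure of that ball in $L^\infty(m|K^\circ)$. If it does not, there is $w\in L^1(m|K^\circ)$ such that $|\int Fw\,dm|>1$, while $wm$ has norm at most $1$ as a functional on $A(K)$.

By the Hahn–Banach theorem there is a measure $\sigma$ on $K$ with $\|\sigma\|\le1$ and $\nu=wm-\sigma\perp A(K)$. Note that $\sigma\ll\mu_\nu$. Theorem 1 gives $f\in A^q(K,\mu_\nu)$ with $|f|\le1$ and $f=F$ on $K^\circ$, $\mu_\nu$-a.e. Since $\int f\,d\nu=0$, we get $|\int Fw\,dm|=|\int f\,d\sigma|\le1$, a contradiction. ∎

**Lemma 10.** *Let $\|u\|_{L^\infty(m)}\le1$, and suppose $u|K^\circ$ is the pointwise limit of a sequence $\{f_n\}$ in the unit ball of $A(K)$. If $B$ has radius $r$ and $\phi\in C_c^\infty(B)$, then*
$$\Big|\int u\,\bar\partial\phi\,dm\Big|\le Cr\|\nabla\phi\|_\infty\,\alpha(B\setminus K^\circ).$$

**Proof.** Extend $f_n$ continuously to the plane with $|f_n|\le1$. Then $T_\phi f_n$ is continuous, and analytic off a compact subset of $B\setminus K^\circ$. By (1.2), the estimate holds for $f_n$. Finally,
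$$\limsup_n\int_B|u-f_n|\,dm\le2m(B\setminus K^\circ)\le Cr\,\alpha(B\setminus K^\circ).\qquad∎$$

**The proof of Theorem 3.** Each $\Sigma_\nu$ is a countably rectifiable subset of $S(K)$. So the sufficiency of the condition, with the norm bound, follows from Lemma 9.

Conversely, let $F$ be the pointwise limit of a bounded sequence in $A(K)$. A weak-star cluster point of the sequence in $L^\infty(\mu_\nu)$ lies in $A^q(K,\mu_\nu)$ and is mapped to $F$ by $e$. Hence $F\in H^\infty(K^\circ,\Sigma_\nu)$ for every $\nu\perp A(K)$.

Suppose the condition fails. Then $F$ has no approximate limit at any point of some compact set $E\subset S(K)\cap\Gamma$ of positive length. Consequently $\mathcal H^1(E\cap\Sigma_\nu)=0$ for every $\nu$.

Take a nonzero $\eta\in\mathcal P(E)$, and put $u=\mathcal C\eta$. Since $u$ is continuous off $E$, its restriction to $K^\circ$ lies in every $H^\infty(K^\circ,\Sigma_\nu)$. By Lemmas 9 and 10 and (1.1),
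$$\eta(B(x,r))\le C\alpha(B(x,2r)\setminus K^\circ)=o(r)\qquad(x\in E).$$
Then $\eta=0$ by (1.3), a contradiction. ∎

**The proof of Theorem 2.** If (d) holds, every seam has zero length, and Theorem 1 gives (a). If (a) holds, then $H^\infty(K^\circ,\Sigma_\nu)=H^\infty(K^\circ)$ for every $\nu\perp A(K)$, and Lemma 9 gives (b).

Assume (b). Let $u$ be analytic off a compact set $E\subset B\setminus K^\circ$, with $|u|\le1$ and $u(\infty)=0$, and set $u=0$ on $E$. By the norm bound in Theorem 3, Lemma 10 applies to $u$. Take a standard cutoff $\phi\in C_c^\infty(2B)$ that equals $1$ on $B$. Then $T_\phi u=u$, so $|u'(\infty)|\le C\alpha(2B\setminus K^\circ)$. This proves (c).

Assume (c). Let $E$ be a compact subset of $S(K)$ lying in a Lipschitz graph, and let $\eta\in\mathcal P(E)$. Applying (1.1) and (1.2) to $\mathcal C\eta$, we get, for $x\in E$,
$$\eta(B(x,r))\le C\gamma(B(x,2r)\cap E)\le Cc\,\alpha(B(x,4r)\setminus K^\circ)=o(r).$$
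So $\eta=0$ by (1.3). Thus $\gamma(E)=0$, and $E$ has zero length. This proves (d).

Now suppose Thomson's theorem holds for $R^q$ on $K$, and let $\nu\perp R(K)$. Lemma 8, with $V=K^\circ$, shows that $A(K)\subset R^q(K,\mu_\nu)$. So $\nu\perp A(K)$. Hence $R(K)=A(K)$, the two families of spaces coincide, and (a) holds. The converse is immediate.

It remains to identify this condition with (2.1). Vitushkin's theorem [11, Theorem VIII.8.2] states that the following are equivalent:

- $R(K)=A(K)$;
- $\alpha(B\setminus K^\circ)=\alpha(B\setminus K)$ for all disks $B$;
- for some $c$, $\alpha(B\setminus K^\circ)\le c\,\alpha(2B\setminus K)$ for all disks $B$.

So (c) and $R(K)=A(K)$ together imply (2.1). Conversely, $\alpha\le\gamma$, with equality on the open set $2B\setminus K$. Hence (2.1) implies both (c) and $R(K)=A(K)$. ∎
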